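\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\Hs{{\mathcal H}}
\def\Pc{{\mathcal P}}
\def\depth{{\rm depth\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Removable singularities for the $\dbar$-equation]
{Removable singularities for the $\dbar$-equation on an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a closed subset of an analytic space, with locally finite
$2d$-dimensional Hausdorff measure. We prove that, up to and including
the limit degree in Scheja's theorem, every coherent cohomology class on
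the complement of $E$ extends uniquely to the complement of a
$d$-dimensional analytic set contained in $E$. This extends the
Hartogs--Oka--Nishino theorem on the analyticity of singular sets from
functions to cohomology classes of any degree, and to singular spaces.
We prove a similar theorem for reflexive sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex analytic space of finite dimension and with countable
topology, and let $\F$ be a coherent sheaf on $X$ whose stalks have depth
at least $\nu$. If $A$ is an analytic subset of dimension $d$, then every
class in $H^q(X\setminus A,\F)$ extends uniquely to $X$ when
$q\le\nu-d-2$. This is Scheja's theorem \cite{Sch}. For the structure
sheaf of a Stein space, Andersson and Samuelsson \cite[Theorem~1.7]{AS}
proved it by means of Koppelman formulas. They also showed that in the
limit degree $q=\nu-d-1$ the obstruction is a moment condition along $A$.

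In this paper we replace $A$ by an arbitrary closed set of the same size.
Let $\Lambda_s$ denote $s$-dimensional Hausdorff measure. Whether it is
locally finite on a closed subset of $X$ is tested in local embeddings,
and the answer does not depend on their choice. Our main result says that
such a set carries no obstructions other than those on the analytic sets
that it contains.

\begin{thm}\label{main}
Let $E\subset X$ be a closed set on which $\Lambda_{2d}$ is locally
finite. Let $A$ be the union of all irreducible $d$-dimensional closed
analytic subsets of $X$ that are contained in $E$. Then $A$ is analytic,
and for every coherent sheaf $\F$ of depth at least $\nu$ the restriction
\begin{equation}\label{restr}
H^q(X\setminus A,\F)\to H^q(X\setminus E,\F)
\end{equation}
is bijective for $q\le\nu-d-1$ and injective for $q=\nu-d$.
\end{thm}

No regularity of $E$ is assumed, and there is no growth condition on the
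classes. In the limit degree the theorem asserts that the singular set
of a cohomology class is analytic as soon as it has finite measure. For
functions on a manifold, so that $q=0$ and $d=\dim X-1$, this goes back to
Hartogs \cite{Ht}, Oka and Nishino \cite{Ni}; see Chirka \cite{Ch} for
the formulation with Hausdorff measure. Analyticity theorems in higher
codimension are known for hulls and for positive currents, see, e.g.,
\cite{Bas} and \cite{DL}. We know of no earlier one for cohomology
classes of positive degree.

\begin{cor}\label{null}
Let $E$ and $\F$ be as in Theorem~\ref{main}. If $E$ contains no
$d$-dimensional closed analytic subset of $X$, for instance if
$\Lambda_{2d}(E)=0$, then $H^q(X,\F)\to H^q(X\setminus E,\F)$ is bijective
for $q\le\nu-d-1$ and injective for $q=\nu-d$.
\end{cor}

For functions on a manifold and sets of measure zero this is Shiffman's
theorem \cite{Sh}. The removal of sets of Hausdorff measure zero for
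cohomology classes on a manifold was studied by Harvey \cite{Ha}. We have
not compared our exponent with his, and we claim no priority for that
case. The corollary also applies to every closed set in $\mathbb P^N$
whose $2d$-dimensional measure is smaller than that of a $d$-plane. For
meromorphic functions and $d=N-1$, the removability of such sets was a
question of Stout, answered by Lawrence; see \cite{Ch}.

\smallskip

If $X$ is reduced and of pure dimension, then the sheaves $\A_q$ of
$(0,q)$-currents from \cite{AS2} form a fine resolution of $\Ok$. They
are the sheaves of smooth forms on $X_{reg}$. In terms of the
$\dbar$-equation we get

\begin{cor}\label{dbar}
Let $X$ be a reduced Stein space of pure dimension $n$, let $\nu$ be the
minimal depth of its local rings, and let $E$ and $A$ be as in
Theorem~\ref{main}. Consider the equation $\dbar\psi=\phi$, where
$\phi\in\A_q(X\setminus E)$ is $\dbar$-closed, $q\ge1$, and
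$\psi\in\A_{q-1}(X\setminus E)$.

\smallskip
\noindent(i) If $q\le\nu-d-2$, then there is a solution.

\smallskip
\noindent(ii) If $q=\nu-d-1$, then $\phi$ is cohomologous on
$X\setminus E$ to a $\dbar$-closed $\phi'\in\A_q(X\setminus A)$. There is
a solution if and only if $\phi'$ is exact on $X\setminus A$.

\smallskip
\noindent(iii) If $X$ is Cohen--Macaulay and $q=n-d-1$, then there is a
solution for every $\phi$ if and only if $A$ is empty.
\end{cor}

Part (ii) reduces the problem for an arbitrary $E$ to the case that is
decided by the moment condition in \cite{AS}.

The depth can be allowed to vary. The sets
$X_m=\{x;\ \depth\F_x\le m\}$ are analytic, and for an analytic set $E$
the exact condition for removability is expressed by the dimensions of
$E\cap X_m$; see \cite{ST}. For general closed sets we have

\begin{thm}\label{strata}
Let $E\subset X$ be closed and let $k\ge0$. Assume that $E\cap X_m$ is
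empty for $m<k$, and that $\Lambda_{2(m-k)}$ is locally finite on
$E\cap X_m$ for $m\ge k$. Let $A$ be the union, over all $m$, of the
irreducible closed analytic subsets of $X$ of dimension $m-k$ that are
contained in $E\cap X_m$. Then $A$ is analytic, and \eqref{restr} is
bijective for $q<k$ and injective for $q=k$.
\end{thm}

There is also a nonlinear version.

\begin{thm}\label{sheaves}
Let $X$ be a normal space of pure dimension $n\ge2$, and let $E$ and $A$
be as in Theorem~\ref{main}, with $d=n-2$. Then every reflexive coherent
sheaf on $X\setminus E$ has a unique reflexive extension to
$X\setminus A$.
\end{thm}

Bando and Siu \cite{BS} proved that a holomorphic vector bundle on a
K\"ahler manifold extends across such a set $E$ if it has a metric with
square integrable curvature. By Theorem~\ref{sheaves}, a hypothesis on
the bundle is needed only along the analytic part of $E$.

\smallskip

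Barlet \cite{Bar} proved that a compact analytic set of dimension $d$ has
a basis of $(d+1)$-complete neighborhoods; see also \cite{De2}. In a
manifold, only the size of the set matters.

\begin{thm}\label{nbhd}
Let $K$ be a compact subset of a complex manifold, and assume that
$\Lambda_{2d}(K)<\infty$, $d\ge1$. Then $K$ has a basis of
$(d+1)$-complete neighborhoods. In particular, $H^q(K,\F)=0$ for $q>d$
and every sheaf $\F$ that is coherent near $K$.
\end{thm}

The starting point is that the Riesz kernel $-|z|^{-2d}$ has a Levi form
with nonnegative trace on every complex $(d+1)$-plane. Functions with
this property were used for vanishing theorems in \cite{GR}, and Riesz
potentials were used to remove singularities of their real and complex
analogues by Harvey and Lawson \cite{HL}. Unlike the $q$-convex functions
of Andreotti and Grauert \cite{AG}, they can be added. A set of finite
measure can therefore be adjoined to a convex set without destroying its
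convexity (Section~\ref{convsec}). Weighted $L^2$-estimates then give
solutions with compact support (Section~\ref{suppsec}). From these we
derive a continuity principle for singular sets, which reduces the
question of analyticity to the classical case of codimension one
(Section~\ref{contsec}).

The examples in Section~\ref{exsec} show that neither the range of degrees
nor the finiteness assumption in Theorem~\ref{main} can be relaxed. We do
not determine which sets of infinite measure are removable. The other
sections contain the proofs of the theorems.

\section{A notion of convexity associated to the dimension $d$}
\label{convsec}

In Sections~\ref{convsec}--\ref{contsec} we work in $\C^N$, with
$$
1\le d<N,\qquad p=N-d.
$$
Let $\Pc$ be the set of smooth real functions on $\C^N$ whose complex
Hessian has nonnegative trace on every complex subspace of dimension
$d+1$. Equivalently, the sum of any $d+1$ eigenvalues is nonnegative at
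each point. The same then holds for any larger number of eigenvalues.

The set $\Pc$ is a convex cone that contains the smooth plurisubharmonic
functions. If $\varphi\in\Pc$ and $\chi$ is smooth, convex and increasing,
then $\chi\circ\varphi\in\Pc$. We need two further examples. Writing
$z=(z',z'')\in\C^d\times\C^p$, the first one is
\begin{equation}\label{rho}
\rho=d|z''|^2-|z'|^2 .
\end{equation}
For the second one, put $t=|z|^2+\epsilon$, where $\epsilon>0$, and let
$\alpha>0$. The complex Hessian of $-t^{-\alpha}$ is
$\alpha t^{-\alpha-1}\big(\delta_{jk}-(\alpha+1)\bar z_jz_k/t\big)$. Its
trace on a $(d+1)$-dimensional subspace is therefore at least
\begin{equation}\label{trace}
\alpha(d-\alpha)\,t^{-\alpha-1}.
\end{equation}
In particular, $-(|z|^2+\epsilon)^{-d}\in\Pc$.

We say that a compact set $K$ is {\it $\Pc$-convex} if for each
$a\notin K$ there is $\varphi\in\Pc$ with $\varphi<0$ on $K$ and
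$\varphi(a)>0$. Compact convex sets are $\Pc$-convex, and so is the empty
set. If $K$ is $\Pc$-convex and $\varphi\in\Pc$, then
$K\cap\{\varphi\le c\}$ is $\Pc$-convex.

\begin{lma}\label{weight}
If $K$ is $\Pc$-convex and $V$ is an open neighborhood of $K$, then there
is a nonnegative $\varphi\in\Pc$ that vanishes near $K$ and whose zero set
is a compact subset of $V$.
\end{lma}

\begin{proof}
Choose $R$ with $K\subset\{|z|<R\}$. There are finitely many
$\varphi_i\in\Pc$, negative on $K$, such that at each point of
$\{|z|\le R\}\setminus V$ one of them is positive. Let $\chi\ge0$ be a
smooth convex function whose zero set is $(-\infty,0]$. Take
$\varphi=\chi(|z|^2-R^2)+\sum\chi(\varphi_i)$.
\end{proof}

The size of our sets enters through the next lemma, which is a form of
Evans' theorem in potential theory.

\begin{lma}\label{evans}
Let $L$ be a nonempty compact set with $\Lambda_{2d}(L)<\infty$. There
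are probability measures $\mu_\epsilon$ on $L$, and numbers $m_\epsilon$
that tend to infinity as $\epsilon\to0$, such that
$$
U_\epsilon(z):=\int\frac{d\mu_\epsilon(\zeta)}{(|z-\zeta|^2+\epsilon)^{d}}
\ge m_\epsilon,\qquad z\in L.
$$
\end{lma}

\begin{proof}
Let $\mu_\epsilon$ minimize
$I_\epsilon(\mu)=\iint(|z-\zeta|^2+\epsilon)^{-d}d\mu(z)d\mu(\zeta)$ among
the probability measures on $L$, and let $m_\epsilon$ be the minimum. For
$a\in L$, the derivative of $I_\epsilon((1-s)\mu_\epsilon+s\delta_a)$ at
$s=0$ is $2(U_\epsilon(a)-m_\epsilon)$. It must be nonnegative, which
gives the inequality.

The numbers $m_\epsilon$ increase as $\epsilon$ decreases. If they were
bounded, then a weak limit $\mu$ of the $\mu_\epsilon$ would satisfy
$\iint|z-\zeta|^{-2d}d\mu\,d\mu<\infty$. But a set of finite
$\Lambda_s$-measure carries no probability measure of finite $s$-energy,
\cite[Theorem~8.7]{Ma}.
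\end{proof}

\begin{prop}\label{union}
If $K$ is $\Pc$-convex and $L$ is compact with $\Lambda_{2d}(L)<\infty$,
then $K\cup L$ is $\Pc$-convex. In particular, $L$ is $\Pc$-convex.
\end{prop}

\begin{proof}
Let $a\notin K\cup L$, and take $\varphi\in\Pc$ with $\varphi<0$ on $K$
and $\varphi(a)>0$. The function
$\varphi-m_\epsilon^{-1/2}U_\epsilon$ belongs to $\Pc$ and is negative on
$K$. On $L$ it is at most $\max_L\varphi-m_\epsilon^{1/2}$, whereas
$U_\epsilon(a)\le{\rm dist}(a,L)^{-2d}$. For small $\epsilon$ it is thus
negative on $L$ and positive at $a$.
\end{proof}

Let $B\subset\C^d$ and $\Delta\subset\C^p$ be the unit polydiscs. The next
lemma is our reason for including the function \eqref{rho}.

\begin{lma}\label{cap}
Let $C=B\times r\overline\Delta$, where $0<r<1$. Let $S$ be a closed
subset of $C$ on which $\Lambda_{2d}$ is locally finite, and let $b\in B$.
There is an open neighborhood $V$ of $\{b\}\times\Delta$ in
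$B\times\Delta$ such that, after an affine change of coordinates,
$$
(C\setminus S)\cap V=K_1\setminus K_0
$$
for some $\Pc$-convex compact sets $K_0\subset K_1$.
\end{lma}

\begin{proof}
Translate and dilate $z'$ so that $b=0$ and $\{|z'|\le1\}\subset B$.
Dilate $z''$ so that $d|z''|^2\le1/4$ on $C$. Put
$$
K_1=C\cap\{|z'|\le1\},\qquad
K_0=\big(K_1\cap\{\rho\le-1/2\}\big)\cup(K_1\cap S),
$$
and let $V$ be the part of $B\times\Delta$ where $\rho>-1/2$. The set
$K_1$ is convex, and $K_0$ is $\Pc$-convex by Proposition~\ref{union}. On
$C\cap V$ we have $|z'|^2<3/4$. Hence $C\cap V=K_1\cap\{\rho>-1/2\}$, and
the lemma follows.
\end{proof}

\section{Cohomology with supports}\label{suppsec}

If $Z$ is locally closed, we let $H^j_Z(\G)$ denote cohomology with
supports in $Z$. It can be computed in any open set in which $Z$ is
closed. If $Z'$ is closed in $Z$, there is an exact sequence
\begin{equation}\label{les}
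\cdots\to H^{j-1}_{Z\setminus Z'}(\G)\to H^j_{Z'}(\G)\to H^j_Z(\G)\to
H^j_{Z\setminus Z'}(\G)\to\cdots.
\end{equation}
For a closed set $E$ we let $\Hs^j_E(\G)$ be the sheaf associated to
$V\mapsto H^j_{E\cap V}(\G)$. If these sheaves vanish for $j<k$, then
$H^j_{E\cap V}(\G)=0$ for $j<k$, and
\begin{equation}\label{lowest}
H^k_{E\cap V}(\G)=\Gamma\big(V,\Hs^k_E(\G)\big)
\end{equation}
for every open set $V$. For these facts see, e.g., \cite{ST}.

\begin{prop}\label{compact}
If $K\subset\C^N$ is $\Pc$-convex, then $H^j_K(\Ok)=0$ for $j\le p$.
\end{prop}

\begin{proof}
Let $V$ be an open neighborhood of $K$, take $\varphi$ as in
Lemma~\ref{weight}, and let $V'$ be an open neighborhood of $K$ on which
$\varphi=0$. We first show that
\begin{equation}\label{prozero}
H^j_c(V',\Ok)\to H^j_c(V,\Ok)\quad\text{is zero for } j\le p.
\end{equation}
This is clear for $j=0$. Let $1\le j\le p$, and let $f$ be a smooth
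$\dbar$-closed $(0,j)$-form with compact support in $V'$. Since $j<N$, the
equation $\dbar v=f$ has a solution with compact support in $\C^N$. For
$s>0$ put $\psi=s\varphi+|z|^2$, and let $v_s$ be the solution of least
norm in $L^2(e^{\psi})$. Then $\dbar^*v_s=0$.

Let $\lambda_i$ be the eigenvalues of the complex Hessian of $\psi$. For
test forms $v$ of bidegree $(0,j-1)$, written at each point in an
orthonormal frame that diagonalizes this Hessian, the Bochner--Kodaira
inequality, \cite[Ch.~VII]{De}, reads
$$
\|\dbar v\|^2+\|\dbar^*v\|^2\ge
\int\sum_{|J|=j-1}\Big(\sum_{i\notin J}\lambda_i\Big)|v_J|^2e^{\psi}.
$$
The inner sum has $N-j+1\ge d+1$ terms. Since $\varphi\in\Pc$, it is at
least $1$, and so $\|v\|^2\le\|\dbar v\|^2+\|\dbar^*v\|^2$. The Euclidean
metric is complete, so this inequality extends to all forms in the domains
of both $\dbar$ and $\dbar^*$; see \cite{AV}. Thus
$$
\int|v_s|^2e^{s\varphi+|z|^2}\le\int|f|^2e^{s\varphi+|z|^2}
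=\int|f|^2e^{|z|^2}.
$$
A weak limit of $v_s$ as $s\to\infty$ solves $\dbar v=f$ and has support
in $\{\varphi=0\}$, which is compact in $V$. This proves \eqref{prozero}.

Now choose a basis $V_1\supset\supset V_2\supset\supset\cdots$ of
neighborhoods of $K$ such that \eqref{prozero} holds for each consecutive
pair. For a flabby sheaf $\mathcal I$, the sequence
$$
0\to\Gamma_K(\mathcal I)\to\prod_i\Gamma_c(V_i,\mathcal I)
\stackrel{D}{\longrightarrow}\prod_i\Gamma_c(V_i,\mathcal I)\to0,
\qquad D(t_i)=(t_i-t_{i+1}),
$$
is exact. Indeed, given $(s_i)$, the sum $\sum s_i$ is locally finite
outside $K$. If $s$ is an extension of it to $\C^N$, then
$t_i=s-\sum_{l<i}s_l$ defines a preimage. We apply this to a flabby
resolution of $\Ok$. By \eqref{prozero}, $D$ induces the identity on
cohomology in degrees $j\le p$. Hence $H^j_K(\Ok)=0$ in these degrees.
\end{proof}

\begin{cor}\label{diff}
If $K_0\subset K_1$ are $\Pc$-convex, then
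$H^j_{K_1\setminus K_0}(\Ok)=0$ for $j<p$.
\end{cor}

\begin{proof}
In \eqref{les} this group lies between $H^j_{K_1}(\Ok)$ and
$H^{j+1}_{K_0}(\Ok)$.
\end{proof}

\begin{cor}\label{low}
If $E$ is closed in an open set $\Omega\subset\C^N$ and $\Lambda_{2d}$ is
locally finite on $E$, then $\Hs^j_E(\Ok)=0$ for $j<p$.
\end{cor}

\begin{proof}
For an open set $V\subset\subset\Omega$, the sets $K_1=E\cap\overline V$
and $K_0=E\cap\partial V$ are $\Pc$-convex by Proposition~\ref{union}, and
$K_1\setminus K_0=E\cap V$.
\end{proof}

\section{A continuity principle}\label{contsec}

We now consider the first degree that is not covered by
Corollary~\ref{low}. Let us say that a closed subset $S$ of an open set
$\Omega\subset\C^N$ is {\it $d$-concave} if the following holds:

\smallskip\noindent
{\it Let $\Phi\colon B\times\Delta\to\Omega$ be injective and
holomorphic, and assume that $\Phi^{-1}S\subset B\times r\overline\Delta$
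for some $r<1$. If the projection of $\Phi^{-1}S$ to $B$ is not
surjective, then $\Phi^{-1}S$ is empty.}

\smallskip\noindent
This projection is proper. If it is not surjective, its image therefore
misses a nonempty open set $B'\subset B$.

\begin{prop}\label{support}
Let $E$ be as in Corollary~\ref{low}. The support $S$ of any section $\xi$
of $\Hs^p_E(\Ok)$ over $\Omega$ is $d$-concave.
\end{prop}

\begin{proof}
By Corollary~\ref{low} and \eqref{lowest}, $\xi$ is an element of
$H^p_E(\Ok)$ whose image in $H^p_{E\setminus S}(\Ok)$ is zero. It is thus
the image of some $\xi'\in H^p_S(\Ok)$. Let $\Phi$ be as in the
definition. We use it as a chart and restrict everything to
$B\times\Delta$. Then $S\subset C:=B\times r\overline\Delta$, and $S$ does
not meet $B'\times\Delta$.

The complement of $C$ is covered by the $p$ Stein sets $\{|z''_i|>r\}$.
Computing with this covering, we identify $H^p_C(\Ok)$ with the space of
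Laurent series
$$
\sum_{\alpha_1,\ldots,\alpha_p<0}a_\alpha(z')(z'')^\alpha,
\qquad a_\alpha\in\Ok(B),
$$
that converge where all $|z''_i|>r$. This identification commutes with
restriction to $B'$. The coefficients of the image of $\xi'$ vanish on
$B'$, and hence on $B$. So $\xi'$ has image zero in $H^p_C(\Ok)$.

Let $b\in B$, and take $V$ as in Lemma~\ref{cap}. In the exact sequence
$$
H^{p-1}_{(C\setminus S)\cap V}(\Ok)\to H^p_{S\cap V}(\Ok)\to
H^p_{C\cap V}(\Ok)
$$
the first group vanishes by Corollary~\ref{diff}. Therefore $\xi'$, and
with it $\xi$, vanishes on $V$. Since $V$ contains $\{b\}\times\Delta$
and $b$ is arbitrary, $S$ does not meet $B\times\Delta$.
\end{proof}

We use the theorem of Oka and Nishino in the following form, which is a
special case of the main result of \cite{Ch}:

\smallskip\noindent
{\it Let $T$ be a closed subset of a complex manifold of dimension $d+1$,
with locally finite $\Lambda_{2d}$-measure. Assume that some meromorphic
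function on the complement of $T$ has no meromorphic extension across any
point of $T$. Then $T$ is empty or a hypersurface.}

\smallskip
We also need a well-known consequence of \cite{Sh}. Suppose that $S$ is
closed, $x\in S$, and $\Lambda_{2d+1}(S)=0$ near $x$. Then almost every
complex $p$-plane through $x$ meets $S$, near $x$, in a set of length
zero. Such a plane contains arbitrarily small polydiscs centered at $x$
whose boundaries avoid $S$. Hence there are arbitrarily small affine
charts $B\times\Delta$, centered at $x$, in which
\begin{equation}\label{chart}
S\cap(B\times\Delta)\subset B\times r\overline\Delta
\quad\text{for some } r<1.
\end{equation}

\begin{prop}\label{analytic}
A $d$-concave set $S$ with locally finite $\Lambda_{2d}$-measure is empty
or an analytic set of pure dimension $d$.
\end{prop}

\begin{proof}
We work in a relatively compact chart as in \eqref{chart}, centered at a
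point of $S$. Let $D$ be the unit disc, and let $T_i\subset B\times D$ be
the image of $S$ under $(z',z'')\mapsto(z',z''_i)$. It is closed and has
finite $\Lambda_{2d}$-measure. In particular, its complement $W_i$ in
$B\times D$ is dense and connected.

We claim that $W_i$ is Stein, and we may take $i=1$. By the continuity
criterion for pseudoconvexity, see, e.g., \cite{FG}, it is enough to check
the following. If $g\colon B\times D\to\C^{d+1}$ is injective and
holomorphic, and maps a Hartogs figure
$$
\big(B\times\{r_1<|t|<1\}\big)\cup(r_2B\times D),\qquad 0<r_1,r_2<1,
$$
into $W_1$, then $g(B\times D)\subset W_1$. By the maximum principle, $g$
takes values in $B\times D$. Put
$$
\Phi(s,t,w_2,\ldots,w_p)=\big(g(s,t),w_2,\ldots,w_p\big).
$$
On $\Phi^{-1}S$ we have $|t|\le r_1$, $|w_l|\le r$, and $s\notin r_2B$.
Since $S$ is $d$-concave, $\Phi^{-1}S$ is empty. This means that the image
of $g$ avoids $T_1$, and the claim follows.

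Choose a discrete sequence $(a_l)$ in $W_i$ that accumulates at every
point of $T_i$. Since $W_i$ is Stein, there is $h\in\Ok(W_i)$, not
identically zero, that vanishes to order at least $l$ at $a_l$. It has no
meromorphic extension across any point of $T_i$. By the theorem quoted
above, $T_i$ is a hypersurface. It is proper, and hence finite, over $B$.
Consequently
$$
Z=\{(z',z'');\ (z',z_i'')\in T_i,\ i=1,\ldots,p\}
$$
is finite over $B$ and locally defined by $p$ equations. It is thus an
analytic set of pure dimension $d$, and it contains $S$.

At a regular point of $Z$ choose a chart in which $Z=B\times\{0\}$. By
$d$-concavity, $S$ contains either all or none of the points of $Z$ in
this chart. Thus $S\cap Z_{reg}$ is open and closed in $Z_{reg}$, and its
closure $Z'$ is a union of irreducible components of $Z$. Suppose that
$x\in S\setminus Z'$. Near $x$ we have $S\subset Z_{sing}$, so that
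$\Lambda_{2d}(S)=0$ there. In a small chart \eqref{chart} at $x$, the
projection of $S$ is then not surjective. This contradicts $d$-concavity,
and so $S=Z'$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{strata}}

We first pass from the structure sheaf of the ambient space to a general
coherent sheaf on $X$.

\begin{prop}\label{local}
Let $d\ge1$, let $E\subset X$ be closed with locally finite
$\Lambda_{2d}$-measure, and let $\F$ have depth at least $\nu$. Then
$\Hs^j_E(\F)=0$ for $j<\nu-d$. The support of any section of
$\Hs^{\nu-d}_E(\F)$ is empty or analytic of pure dimension $d$.
\end{prop}

\begin{proof}
The statement is local. We may therefore assume that $X$ is a subspace of
an open set $\Omega\subset\C^N$, where $N>\max(d,\nu)$, and that there is
a resolution
$$
0\to\Ok^{r_M}\to\cdots\to\Ok^{r_0}\to\F\to0,\qquad M=N-\nu,
$$
in which $\Ok=\Ok^\Omega$. Split it into short exact sequences
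$0\to\F_{l+1}\to\Ok^{r_l}\to\F_l\to0$, with $\F_0=\F$ and
$\F_M=\Ok^{r_M}$. If $j\le\nu-d$ and $l<M$, then $j+l<N-d=p$. By
Corollary~\ref{low}, the connecting map
$\Hs^{j+l}_E(\F_l)\to\Hs^{j+l+1}_E(\F_{l+1})$ is then injective. Composing
these maps we get injections
$$
\Hs^j_E(\F)\to\Hs^{j+M}_E(\Ok)^{r_M},\qquad j\le\nu-d.
$$
The right hand side vanishes if $j<\nu-d$. If $j=\nu-d$, then $j+M=p$, and
the support of a section is the union of the supports of its $r_M$
components. Propositions~\ref{support} and \ref{analytic} apply to each
of them.
\end{proof}

For a closed set $E$ with locally finite $\Lambda_{2d}$-measure, let
$A_d(E)$ be the union of the irreducible $d$-dimensional closed analytic
subsets of $X$ that it contains. This union is locally finite. In fact, by
Lelong's inequality, each such subset that meets a small ball in a local
embedding has measure bounded below in the ball of twice the radius, and
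two different ones intersect in a set of measure zero. Hence $A_d(E)$ is
analytic.

\begin{lma}\label{key}
Let $E\subset X$ be closed with locally finite $\Lambda_{2d}$-measure,
$d\ge0$. Let $Y$ be an analytic subset of $X$ that contains $A_d(E)$, and
assume that $\F$ has depth at least $\nu$ on $X\setminus Y$. Then
$H^j_{E\setminus Y}(\F)=0$ for $j\le\nu-d$.
\end{lma}

\begin{proof}
If $d=0$, then $E=A_0(E)\subset Y$. Let $d\ge1$. We apply
Proposition~\ref{local} and \eqref{lowest} on $X\setminus Y$. The groups
vanish for $j<\nu-d$. A nonzero element in degree $\nu-d$ has as its
support a nonempty analytic subset $Z$ of $X\setminus Y$ of pure dimension
$d$. Since $Z\subset E$, its volume is locally finite also near $Y$. By
Bishop's theorem \cite{Bi}, $\overline Z$ is an analytic subset of $X$ of
pure dimension $d$. It lies in $E$, and hence in $A_d(E)\subset Y$. This
is a contradiction.
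\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{null}]
We have seen that $A=A_d(E)$ is analytic. The theorem follows from
Lemma~\ref{key}, with $Y=A$, and the exact sequence
\begin{equation}\label{pair}
H^q_{E\setminus A}(\F)\to H^q(X\setminus A,\F)\to H^q(X\setminus E,\F)\to
H^{q+1}_{E\setminus A}(\F).
\end{equation}
The corollary is the case when $A$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strata}]
Put $E_m=E\cap X_m$. Then $A=\bigcup_{m\ge k}A_{m-k}(E_m)$ is analytic,
since the terms with $m>\dim X$ add nothing. On the complement of
$Y=A\cup X_{m-1}$ the depth of $\F$ is at least $m$. Lemma~\ref{key},
applied to $E_m$ with $d=m-k$ and $\nu=m$, shows that cohomology with
supports in $(E_m\setminus E_{m-1})\setminus A$ vanishes in degrees
$j\le k$. By \eqref{les} and induction, the same holds with supports in
$E_m\setminus A$, for each $m$. When $m\ge\dim X$, the set $X_m$ is the
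support of $\F$. Thus $H^j_{E\setminus A}(\F)=0$ for $j\le k$, and we
conclude by \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dbar}]
The complex $\A_\bullet$ computes the cohomology of $\Ok$ on every open
set, \cite{AS2}. Part (i) thus follows from Theorem~\ref{main}, Scheja's
theorem and Cartan's Theorem~B, and (ii) is a restatement of
Theorem~\ref{main}.

In (iii) we have
$H^q(X\setminus E,\Ok)\simeq H^q(X\setminus A,\Ok)\simeq H^{n-d}_A(\Ok)$,
which is zero if $A$ is empty. Suppose that it is not. The sheaves
$\Hs^j_A(\Ok)$ vanish for $j<n-d$, and so
$$
\mathcal Ext^{n-d}(\Ok_A,\Ok)\simeq
\mathcal Hom\big(\Ok_A,\Hs^{n-d}_A(\Ok)\big)\subset\Hs^{n-d}_A(\Ok).
$$
The sheaf on the left is coherent. It is nonzero, since the ideal of $A$
has grade $n-d$. By Cartan's Theorem~A it has a nonzero global section,
and hence $H^{n-d}_A(\Ok)\ne0$ by \eqref{lowest}.
\end{proof}

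\section{Examples}\label{exsec}

In these examples $\F=\Ok$ and $X$ is a manifold of dimension $N>d\ge1$.
Thus $\nu=N$, and the limit degree is $p-1$.

\begin{ex}
Let $E$ be a closed connected real $C^1$ submanifold of dimension $2d$.
Suppose that $A$ is not empty. By invariance of domain, $A_{reg}$ is open
in $E$. It is also closed in the connected set $E\setminus A_{sing}$, so
$A=E$. Hence $E$ is either a complex submanifold, or else it is removable
for all $\dbar$-closed forms of degree at most $p-1$. A single tangent
plane that is not complex is enough to make all of $E$ removable.
\end{ex}

\begin{ex}
The range of degrees is sharp. If $E=\C^{d-1}\subset\C^N$, then $A$ is
empty, but $H^{p}(\C^N\setminus E,\Ok)\ne0$. So \eqref{restr} need not be
surjective for $q=\nu-d$.
\end{ex}

\begin{ex}
It is not enough that the measure is $\sigma$-finite. Let $a_l$ be
distinct nonzero points in $\C^p$ that tend to $0$, and let
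$E=\C^d\times\{0,a_1,a_2,\ldots\}$. If $\beta$ is the Bochner--Martinelli
$(0,p-1)$-form in $\C^p$, then
$$
\phi=\sum_l2^{-l}\beta(z''-a_l)
$$
is smooth and $\dbar$-closed outside $E$. The integral of
$\phi\wedge dz_1''\wedge\cdots\wedge dz_p''$ over a small sphere around
$a_l$, in any slice $\{z'\}\times\C^p$, is nonzero. The class of $\phi$
therefore extends across no point of $E$, and $E$ is not analytic.
\end{ex}

\begin{ex}
Nor can $2d$ be replaced by $2d+1$, even for smooth $E$. Let $G$ be the
open unit ball in $\C^{d+1}\times\{0\}\subset\C^N$, and let $E$ be its
boundary sphere, so that $A$ is empty. We have
$H^{p-1}_{\overline G}(\Ok)=0$ by Proposition~\ref{compact}. On the other
hand $H^{p-1}_G(\Ok)\ne0$, since $G$ is a submanifold of codimension $p-1$
in the unit ball of $\C^N$. By \eqref{les}, $H^p_E(\Ok)\ne0$. Thus $E$ is
not removable in degree $p-1$.
\end{ex}

\section{Proofs of Theorems~\ref{sheaves} and \ref{nbhd}}

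If $n=2$, then $A=E$ and Theorem~\ref{sheaves} is trivial. We assume that
$d=n-2\ge1$. The sheaves that now occur are not given across $E$, so we
need a version of Corollary~\ref{diff} for sheaves that are defined only
near $K_1\setminus K_0$.

\begin{lma}\label{bump}
Let $K_0\subset K_1$ be $\Pc$-convex in $\C^N$ and put
$Z=K_1\setminus K_0$. Let $X$ be a normal subvariety, of pure dimension
$n=d+2$, of a neighborhood of $Z$, and let $\G$ be a reflexive sheaf on
$X$. Then $H^j_Z(\G)=0$ for $j\le1$.
\end{lma}

\begin{proof}
Locally $X$ is contained in a complete intersection $Y$ of dimension $n$.
The sheaf $\G$ satisfies Serre's condition $S_2$, and $Y$ is Gorenstein,
so $\G$ is reflexive over $\Ok_Y$; see \cite[Proposition~1.4.1]{BH}. Hence
there is locally an exact sequence $0\to\G\to\Ok_Y^a\to\Ok_Y^b$.

Assume first that $Z$ lies in an open set where this sequence and the
Koszul resolution of $\Ok_Y$ are defined. The resolution has length $N-n$.
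By Corollary~\ref{diff}, $H^j_Z(\Ok_Y)=0$ for $j<p-(N-n)=2$. Also
$H^0_Z(\Ok_Y^a/\G)\subset H^0_Z(\Ok_Y^b)=0$, and the lemma follows in this
case.

In general, let $L\subset Z$ be compact. By Lemma~\ref{weight} there is a
function $\varphi$ that is negative on $K_0$, positive on $L$, and such
that $\varphi-\epsilon|z|^2\in\Pc$ for some $\epsilon>0$. Choose smooth
functions $\theta_1,\ldots,\theta_m\ge0$, with compact supports in open
sets of the kind just considered, whose sum is $1$ on
$K_1\cap\{\varphi\ge0\}$. If $\delta>0$ is small, then the sets
$$
K_{c,l}=K_1\cap\{\varphi-\delta(\theta_1+\cdots+\theta_l)\le c\},
\qquad c\ge0,\quad 0\le l\le m,
$$
are all $\Pc$-convex. The difference $K_{c,l}\setminus K_{c,l-1}$ lies in
the support of $\theta_l$, so the first case applies to it. Moreover,
$K_{c,m}=K_{c+\delta,0}$. Using \eqref{les} finitely many times, we obtain
the vanishing with supports in $K_1\setminus K_{0,0}=K_1\cap\{\varphi>0\}$.

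These sets are open and relatively compact in $Z$. As $L$ is arbitrary, an
increasing sequence $Z_i$ of them exhausts $Z$. The exact sequence
$$
0\to{\varprojlim}^1H^{j-1}_{Z_i}(\G)\to H^j_Z(\G)\to
\varprojlim H^j_{Z_i}(\G)\to0
$$
completes the proof.
\end{proof}

We shall use the following theorem of Siu \cite{Si}:

\smallskip\noindent
{\it Let $B'\subset B$ be a nonempty open set, and let $\F$ be a coherent
sheaf on
$$
\big(B\times(\Delta\setminus r\overline\Delta)\big)\cup(B'\times\Delta).
$$
Assume that $\F$ equals its $d$-th absolute gap sheaf, that is, its local
sections extend uniquely across analytic sets of dimension at most $d$.
Then $\F$ has a coherent extension to $B\times\Delta$.}

\smallskip\noindent
The assumption holds for reflexive sheaves on a normal subvariety of pure
dimension $d+2$.

\begin{proof}[Proof of Theorem~\ref{sheaves}]
Apply Lemma~\ref{bump} with $K_1=E\cap\overline V$ and
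$K_0=E\cap\partial V$, as in Corollary~\ref{low}. It shows that sections
of a reflexive sheaf extend uniquely across $E$. In particular this holds
for homomorphisms between two reflexive sheaves. Reflexive extensions of
a given reflexive sheaf $\F$ on $X\setminus E$ are therefore unique, and
local extensions can be glued. So there is a smallest closed set
$S\subset E$ such that $\F$ has a reflexive extension to $X\setminus S$.
We denote this extension by $\F$ as well.

We claim that $S$ is $d$-concave in any local embedding of $X$. Consider a
chart $B\times\Delta$ in which $S\subset C=B\times r\overline\Delta$ and
$S$ misses $B'\times\Delta$. Siu's theorem gives a coherent sheaf
$\widetilde\F$ on $B\times\Delta$ that is isomorphic to $\F$ outside $C$.
After restricting $\widetilde\F$ to $X$ and taking its double dual there,
we may assume that it is a reflexive sheaf on $X$.

Let $b\in B$, and take $V$ as in Lemma~\ref{cap}. We apply
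Lemma~\ref{bump} to the sheaves of homomorphisms between $\F$ and
$\widetilde\F$. The isomorphism and its inverse then extend from
$V\setminus C$ to $V\setminus S$, and by uniqueness the extensions are
inverse to each other. Thus $\F$ extends across $S\cap V$, which must be
empty by the minimality of $S$. Since $b$ is arbitrary, the claim follows.

By Proposition~\ref{analytic}, $S$ is empty or analytic of pure dimension
$d$. Hence $S\subset A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nbhd}]
We may assume that $K$ is not empty and that $d$ is smaller than the
dimension of the manifold. Fix a Hermitian metric $\omega$. For a smooth
real function $f$, let $\tau(f)(z)$ be the least trace, with respect to
$\omega$, of its Levi form on a $(d+1)$-dimensional subspace of the
tangent space at $z$. Notice that $\tau$ is superadditive. Where
$\tau(f)>0$, the Levi form has at most $d$ eigenvalues that are not
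positive.

Write $K$ as a union of nonempty compact sets $K_1,\ldots,K_l$, each
contained in a chart. Let $\theta_i\ge0$ be a cutoff function in the
$i$-th chart that equals $1$ near $K_i$. For $\zeta\in K_i$ and
$0<\epsilon<1$ put
$$
k_i(z,\zeta)=\theta_i(z)\big(t^{-d}+t^{-d+1/4}\big),\qquad
t=|z-\zeta|_\zeta^2+\epsilon,
$$
where $|\cdot|_\zeta$ is the norm defined by the constant metric
$\omega(\zeta)$ in the chart.

When $t$ is small we have $\theta_i=1$ near $z$ and
$\omega(z)-\omega(\zeta)=O(t^{1/2})$, and the Hessian of $k_i$ is
$O(t^{-d-1})$. By \eqref{trace}, with $\alpha=d$ and $\alpha=d-1/4$, we get
$$
\tau(-k_i)\ge c\,t^{-d-3/4}-Ct^{-d-1/2}
$$
for some $c>0$. When $t$ is bounded below, $k_i$ and its derivatives are
bounded. It follows that $\tau(-k_i)\ge k_i-C_0$ everywhere, with $C_0$
independent of $\zeta$ and $\epsilon$.

Let $\mu_{i,\epsilon}$ be the measures on $K_i$ given by
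Lemma~\ref{evans}, and put
$$
u(z)=-\sum_{i=1}^l\int k_i(z,\zeta)\,d\mu_{i,\epsilon}(\zeta).
$$
Then $u$ is smooth and $\tau(u)\ge-u-lC_0$. On $K$ we have
$u\le-2M_\epsilon$, where $M_\epsilon\to\infty$ as $\epsilon\to0$. Outside
a given relatively compact neighborhood $V$ of $K$, the function $u$ is
bounded below independently of $\epsilon$. For small $\epsilon$, the set
$W=\{u<-M_\epsilon\}$ is therefore a neighborhood of $K$ that is contained
in $V$, and $\tau(u)>0$ on $W$. Hence $-\log(-M_\epsilon-u)$ is a strongly
$(d+1)$-convex exhaustion function on $W$. The last statement of the
theorem follows from the vanishing theorem of Andreotti and Grauert
\cite{AG}.
\end{proof}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
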